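\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eb}{\mathbf e}
\newcommand{\xb}{\mathbf x}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ann}{Ann}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Edge rings of decomposable edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a hyperplane cuts the edge polytope of a connected graph $G$ into edge polytopes $\Pc_{G_+}$ and $\Pc_{G_-}$. Hibi, Li and Zhang proved that $\Pc_G$ is normal if and only if both pieces are. We show that when the common facet of the pieces is normal, the depth of the edge ring $K[G]$ is the minimum of the depths of $K[G_+]$ and $K[G_-]$. Thus $K[G]$ is then Cohen--Macaulay if and only if both pieces are, while in general both implications fail. For every decomposition, $K[G]$ is Koszul if both pieces are. We also address two questions of the same authors: neither squarefree nor quadratic Gr\"obner bases pass from the pieces to $G$, and deciding decomposability is NP-complete.
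\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite connected simple graph with $d$ vertices and $n$ edges. To an edge $e=ij$ we attach the vector $\rho(e)=\eb_i+\eb_j\in\RR^d$. The convex hull of these vectors is the \emph{edge polytope} $\Pc_G$. They generate a monoid $S(G)$, whose algebra over a field $K$ is the \emph{edge ring} $K[G]$. We write $K[G]=K[\xb]/I_G$, with one variable $x_e$ for each edge.

A \emph{decomposition} of $\Pc_G$ is a subdivision by one hyperplane into two integral polytopes of the same dimension as $\Pc_G$. It is a split in the sense of Herrmann and Joswig \cite{HJ}. The two pieces are the edge polytopes of subgraphs $G_+$ and $G_-$, and their common facet is the edge polytope of $G_0=G_+\cap G_-$.

These decompositions were introduced by Hibi, Li and Zhang \cite{HLZ}, who sorted them into two types, I and II. They proved that $\Pc_G$ is normal if and only if both pieces are normal, and that $I_G$ is generated by quadrics if $I_{G_+}$ and $I_{G_-}$ are. They gave an exponential algorithm for decomposability and asked for a polynomial one. They also asked what happens to quadratic and squarefree Gr\"obner bases under decomposition. Funato, Li and Shikama \cite{FLS} later compared the two types and described the graph $G_0$. We know of no further progress on these questions.

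We begin with complexity. Theorem~\ref{complexity} shows that decomposability and type I decomposability are NP-complete, and that type II decomposability can be decided in polynomial time.

Next we extend the normality theorem to rings that are not normal. Our main result, Theorem~\ref{main}, gives
\[
\depth K[G]=\min\{\depth K[G_+],\ \depth K[G_-]\}
\]
whenever $K[G_0]$ is normal, which is always the case in type I. For an arbitrary decomposition with Cohen--Macaulay pieces, it gives $\depth K[G]=\depth K[G_0]+1$. Example~\ref{sharp} shows that in type II the first formula can fail in either direction, by an arbitrarily large amount. In place of the odd cycle condition used in \cite{HLZ}, we work with the holes of $S(G)$. Their relation to depth was studied by Katth\"an \cite{Kat}.

We then turn to the quadratic property. Theorem~\ref{koszul} shows that $K[G]$ is Koszul whenever $K[G_+]$ and $K[G_-]$ are.

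Finally, we consider Gr\"obner bases. Squarefree or quadratic Gr\"obner bases of the pieces can be glued if they come from the same monomial order. Theorems~\ref{nosquarefree} and~\ref{noquadratic} show that this proviso cannot be dropped in either case. We have not been able to decide whether squarefree initial ideals always pass in the other direction, from $G$ to the pieces; see Question~\ref{open}.

\section{Deciding Decomposability}

Given weights $a_i\in\{0,1,-1\}$ on the vertices, call an edge $ij$ \emph{positive}, \emph{negative} or \emph{zero} according to the sign of $a_i+a_j$. The weights are \emph{separating} if
\begin{itemize}
\item there is at least one positive edge and at least one negative edge, and
\item any positive edge $e$ and any negative edge $f$ are opposite edges of a $4$-cycle whose other two edges $g,h$ are zero.
\end{itemize}
Such a $4$-cycle gives the relation
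\begin{equation}\label{square}
\rho(e)+\rho(f)=\rho(g)+\rho(h).
\end{equation}
The weights are of \emph{type I} if none is $0$. They are of \emph{type II} if some weight is $0$ and no edge joins two vertices of the same nonzero weight.

\begin{Proposition}[{\cite[Section 1]{HLZ}}]\label{types}
The decompositions of $\Pc_G$ are exactly those given by the hyperplanes $\sum a_i\xi_i=0$ with separating weights of type I or II. The graphs $G_+$ and $G_-$, obtained by deleting the negative and the positive edges respectively, are connected spanning subgraphs of $G$.
\end{Proposition}

We write $x\sim y$ if $xy$ is an edge. Weights of type II with edges of both signs are separating if and only if
\begin{equation}\label{typeII}
t\sim s\quad\text{and}\quad j\sim l
\end{equation}
for all edges $tj$ and $sl$ with $a_t=1$, $a_s=-1$ and $a_j=a_l=0$. In that case $t$ and $s$ have no common neighbor, since a positive and a negative edge would meet there.

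\begin{Theorem}\label{complexity}
\begin{enumerate}
\item[(a)] Deciding whether $\Pc_G$ is decomposable is NP-complete, even when $G$ is the complement of a bipartite graph. The same holds for type I decomposability.
\item[(b)] Type II decomposability can be decided in time $O(n^2d^2)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Both problems are in NP by Proposition~\ref{types}. A \emph{matching cut} of a graph is a partition of the vertices into two nonempty sets such that each vertex has at most one neighbor on the other side. Deciding whether one exists is NP-complete \cite{Chv}.

Let $\Gamma$ be a graph with at least three vertices. For each vertex $v$ take a copy of $K_{3,3}$, and mark vertices $v'$ and $v''$ in its two classes. For each edge $uv$ of $\Gamma$ add the edges $u'v''$ and $v'u''$. The resulting graph $H$ is bipartite and has minimum degree $3$. Two vertices with three common neighbors lie on the same side of any matching cut, and it follows that no matching cut divides a copy of $K_{3,3}$. Hence $H$ has a matching cut if and only if $\Gamma$ does.

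Let $G$ be the complement of $H$. Any two vertices of $G$ have a common neighbor, namely an unmarked vertex in a copy containing neither of them. So $G$ is connected and has no type II decomposition. For a partition $(A,B)$ of the vertices, put $a=1$ on $A$ and $a=-1$ on $B$. It remains to show that $a$ is separating if and only if $(A,B)$ is a matching cut of $H$.

Suppose that $(A,B)$ is a matching cut. Each side contains a whole copy of $K_{3,3}$, and hence an edge of $G$. Let $e\subset A$ and $f\subset B$ be edges of $G$. The edges of $H$ between $e$ and $f$ are disjoint, so they lie in one of the two perfect matchings between $e$ and $f$. The other matching lies in $G$, and so $a$ is separating.

Conversely, suppose that $a$ is separating. Let $y$ be an end of a positive edge $e$. Two $H$-neighbors of $y$ in $B$ would form a negative edge of $G$ that is opposite to $e$ in no $4$-cycle. So $y$ has at most one $H$-neighbor in $B$, and therefore at least two in $A$. If some $x\in A$ were on no positive edge, it would be adjacent in $H$ to all other vertices of $A$, and $H$ would have a triangle through $x$ and $y$. Thus every vertex of $A$ is on a positive edge and has at most one $H$-neighbor in $B$. By symmetry, $(A,B)$ is a matching cut.

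(b) Fix oriented edges $tj$ and $sl$; there are $O(n^2)$ choices. We look for separating weights of type II with $a_t=1$, $a_s=-1$ and $a_j=a_l=0$. Introduce six Boolean variables for each vertex $x$, with the following intended meanings.
\begin{itemize}
\item $P_x$ and $M_x$ say that $a_x=1$ and $a_x=-1$, respectively.
\item $T_x$ and $J_x$ say that $x$ is on a positive edge and has weight $1$ and $0$, respectively.
\item $S_x$ and $L_x$ say that $x$ is on a negative edge and has weight $-1$ and $0$, respectively.
\end{itemize}
Take the unit clauses prescribing the weights of $t,j,s,l$, together with
\begin{align*}
&\neg P_x\vee\neg M_x &&\text{for all }x,\\
&\neg P_x\vee\neg P_y,\qquad \neg M_x\vee\neg M_y &&\text{for }x\sim y,\\
&\neg T_x\vee\neg S_y,\qquad \neg J_x\vee\neg L_y &&\text{for }x\not\sim y,\text{ including }x=y,\\
&\neg P_x\vee M_y\vee T_x,\qquad \neg P_x\vee M_y\vee J_y &&\text{for }x\sim y,\\
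&\neg M_x\vee P_y\vee S_x,\qquad \neg M_x\vee P_y\vee L_y &&\text{for }x\sim y.
\end{align*}
By \eqref{typeII}, every satisfying assignment yields weights of the required kind. Conversely, such weights yield a satisfying assignment through the intended meanings.

We now delete one literal from each clause of length three, in such a way that all intended assignments survive. Consider first $\neg P_x\vee M_y\vee T_x$.
\begin{itemize}
\item If $x\sim j$, delete $M_y$, since $a_x=1$ makes $xj$ positive.
\item If $x\not\sim j$ and $x\sim s$, delete $\neg P_x$. Indeed $a_x\ne-1$, and $a_x=0$ would make $sx$ negative and force $x\sim j$.
\item If $x\not\sim j$ and $x\not\sim s$, delete $T_x$, which is false by \eqref{typeII}.
\end{itemize}
Consider next $\neg P_x\vee M_y\vee J_y$.
\begin{itemize}
\item If $y\sim t$, delete $\neg P_x$, since either $a_y=-1$, or $a_y=0$ and $ty$ is positive.
\item If $y\not\sim t$ and $y\sim l$, delete $M_y$, since $a_y=-1$ would make $yl$ negative and force $y\sim t$.
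\item If $y\not\sim t$ and $y\not\sim l$, delete $J_y$, which is false by \eqref{typeII}.
\end{itemize}
The last row of clauses is treated symmetrically. Deleting literals creates no new solutions. We are left with an instance of $2$-SAT with $O(d^2)$ clauses, which can be solved in linear time \cite{APT}.
\end{proof}

For bipartite graphs the two types of decomposability are equivalent \cite{HLZ,FLS}. So for these graphs decomposability itself can be decided in polynomial time.

\section{Cohen--Macaulay edge rings}

Fix a decomposition. Write $S$, $S_\pm$, $S_0$ for the monoids of $G$, $G_\pm$, $G_0$, and $R$, $R_\pm$, $R_0$ for their edge rings. If $D=\dim R$, then $\dim R_\pm=D$ and $\dim R_0=D-1$. Put $\ell(\xi)=\sum a_i\xi_i$ in type II and $\ell(\xi)=\frac12\sum a_i\xi_i$ in type I. Then $\ell(\rho(e))\in\{0,1,-1\}$ is the sign of $e$.

The normalization $\overline R$ of $R$ is the algebra of $\overline S=\ZZ S\cap\RR_{\ge0}S$. The elements of $\overline S\setminus S$ are the \emph{holes} of $S$, and they index a $K$-basis of $\overline R/R$. Let $H^i$ denote local cohomology at the graded maximal ideal. Since $\overline R$ is Cohen--Macaulay \cite{Hoc}, we have
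\begin{equation}\label{shift}
H^i(R)\cong H^{i-1}(\overline R/R)\qquad\text{for }i<D.
\end{equation}

\begin{Lemma}\label{holes}
The monoids $S_+$, $S_-$ and $S_0$ consist of the elements of $S$ with $\ell\ge0$, $\ell\le0$ and $\ell=0$, respectively. Their holes are the holes of $S$ with $\ell\ge0$, $\ell\le0$ and $\ell=0$, respectively.
\end{Lemma}

\begin{proof}
By repeated use of \eqref{square}, every element of $S$ is a sum of edges in which positive and negative edges do not both occur. This proves the first claim.

The same relation gives $\ZZ S_\pm=\ZZ S$. It also shows that modulo $\ZZ S_0$ all positive edges have the same class, and all negative edges have the opposite class. Hence $\ZZ S_0=\ZZ S\cap\ker\ell$. Finally, the cones of $S_+$, $S_-$ and $S_0$ are cut out of $\RR_{\ge0}S$ by the three conditions on $\ell$. The second claim follows.
\end{proof}

Let $\omega$ give weight $1$ to the variables of nonzero edges and weight $0$ to the others. Put $T=K[\xb]/\ini_\omega(I_G)$. We use two standard facts on such degenerations: $\depth R\ge\depth T$, and $R$ is Koszul if $T$ is (see \cite{BHV,CDR}).

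\begin{Lemma}\label{degeneration}
The ideal $\ini_\omega(I_G)$ is generated by $I_{G_+}$, $I_{G_-}$ and the monomials $x_ex_f$ with $e$ positive and $f$ negative. There is an exact sequence
\[
0\to T\to R_+\oplus R_-\to R_0\to0 .
\]
\end{Lemma}

\begin{proof}
Let $J$ be the ideal with these generators. The ideals $I_{G_\pm}$ are homogeneous for $\omega$, because $\omega$ agrees with $\pm\ell$ on $G_\pm$. Also $x_ex_f=\ini_\omega(x_ex_f-x_gx_h)$. Thus $J\subset\ini_\omega(I_G)$.

Consider two monomials of the same multidegree that are divisible by no $x_ex_f$. Either both are supported on $G_+$ or both are supported on $G_-$, so they agree modulo $J$. Comparing Hilbert functions gives $J=\ini_\omega(I_G)$.

The maps $T\to R_\pm$ and $R_\pm\to R_0$ send the missing variables to zero. The sequence is exact in each multidegree by Lemma~\ref{holes}.
\end{proof}

Lemma~\ref{holes} already contains the normality theorem of \cite{HLZ}. We can now go further.

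\begin{Theorem}\label{main}
Let $\Pc_G=\Pc_{G_+}\cup\Pc_{G_-}$ be a decomposition.
\begin{enumerate}
\item[(a)] Suppose that $K[G_0]$ is normal, as is always the case in type I. Then for $i<\dim K[G]$ there are isomorphisms of $\ZZ^d$-graded vector spaces
\[
H^i(K[G])\cong H^i(K[G_+])\oplus H^i(K[G_-]).
\]
In particular, $\depth K[G]=\min\{\depth K[G_+],\depth K[G_-]\}$, and $K[G]$ is Cohen--Macaulay if and only if $K[G_+]$ and $K[G_-]$ are.
\item[(b)] If $K[G_+]$ and $K[G_-]$ are Cohen--Macaulay, then
\[
\depth K[G]=\depth K[G_0]+1.
\]
In this case $K[G]$ is Cohen--Macaulay if and only if $K[G_0]$ is.
\item[(c)] The ring $K[G]$ is seminormal if and only if $K[G_+]$ and $K[G_-]$ are. The same holds for Serre's condition $(R_1)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In type I the weights give a bipartition of $G_0$, and edge rings of bipartite graphs are normal \cite{OHnormal,SVV}.

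Assume that $R_0$ is normal. By Lemma~\ref{holes}, no hole of $S$ has $\ell=0$. Let $Q_+$ and $Q_-$ be the subspaces of $\overline R/R$ spanned by the holes with $\ell>0$ and $\ell<0$. Adding an edge changes the integer $\ell$ by at most one, so it cannot carry a hole of one sign to a hole of the other. Therefore $\overline R/R=Q_+\oplus Q_-$ as $R$-modules.

By Lemma~\ref{holes}, $Q_\pm=\overline{R_\pm}/R_\pm$ as $R_\pm$-modules. In particular $Q_\pm$ is finite over $R_\pm$, and hence so is $R/\Ann Q_\pm$. It follows that $Q_\pm$ has the same local cohomology over $R$ as over $R_\pm$. Now apply \eqref{shift} to $R$, $R_+$ and $R_-$.

(b) By Lemma~\ref{degeneration} and the depth lemma,
\[
\depth R\ge\depth T\ge\min\{D,\depth R_0+1\}=\depth R_0+1.
\]

For the other inequality, consider the \v Cech complex $\check C(R)=\bigoplus_\sigma R_\sigma$. Here $\sigma$ runs over the sets of edges, and $R_\sigma$ is obtained by inverting the variables in $\sigma$. The summands for which $\sigma$ contains both a positive and a negative edge form a subcomplex. Filter it by the number of nonzero edges in $\sigma$. Each quotient is a direct sum of shifted \v Cech complexes, with respect to the zero edges, of rings in which some product $x_ex_f=x_gx_h$ is a unit. These complexes are exact, because $x_g$ is a unit. So the quotient $\check C'$ of $\check C(R)$ by this subcomplex still computes $H^i(R)$.

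If $\sigma$ contains a positive edge and no negative edge, then $R_\sigma=(R_+)_\sigma$ by \eqref{square}. The same holds with the signs reversed. If $\sigma$ contains only zero edges, then the parts of $R_\sigma$ and $(R_\pm)_\sigma$ with $\ell=0$ all equal $(R_0)_\sigma$, by Lemma~\ref{holes}. We obtain an exact sequence of complexes
\[
0\to\check C'_{\ell=0}\to\check C(R_+)_{\ell=0}\oplus\check C(R_-)_{\ell=0}\to\check C(R_0)\to0 .
\]
For $i<D$ we have $H^i(R_\pm)=0$, so $H^i(R_0)$ embeds in $H^{i+1}(R)$. Taking $i=\depth R_0$ gives $\depth R\le\depth R_0+1$.

(c) The ring $R$ is seminormal if and only if no hole $\beta$ satisfies $2\beta,3\beta\in S$. It satisfies $(R_1)$ if and only if $\dim\overline R/R\le D-2$, a condition on the growth of the number of holes in each degree. By Lemma~\ref{holes}, each condition holds for $S$ if and only if it holds for both $S_+$ and $S_-$.
\end{proof}

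To see that the hypothesis in (a) is needed, we compute some depths. An \emph{exceptional pair} consists of two disjoint chordless odd cycles with no edge between them. For a connected graph, $\overline S$ is generated by $S$ and the indicator vectors of the vertex sets of the exceptional pairs \cite{OHnormal,SVV}. The next lemma follows the method by which Katth\"an \cite{Kat} treated the graphs of \cite{HHKO}.

\begin{Lemma}\label{depth}
Let $G$ be a connected graph on $d$ vertices with exactly one exceptional pair $C,C'$. Let $W$ be the set of vertices outside $C\cup C'$ with a neighbor in $C\cup C'$, and let $Z$ be the set of the remaining vertices outside $C\cup C'$. Assume that $Z$ is independent and that every vertex of $W$ has neighbors in both $C$ and $C'$. Let $B$ be the graph on $W\cup Z$ formed by the edges between $W$ and $Z$. If $B$ has $c$ connected components, then $\depth K[G]=d-c+1$.
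\end{Lemma}

\begin{proof}
Let $\alpha$ be the indicator vector of $V(C)\cup V(C')$. Since $2\alpha\in S$, we have $\overline S=S\cup(\alpha+S)$. Consider the linear form with coefficients $1$ on $W$, $-1$ on $Z$ and $0$ elsewhere. It is nonnegative on all edges, and the edges on which it vanishes are those of $F=C\cup C'\cup B$.

If $\beta\in S(F)$, then $\alpha+\beta$ is a hole. Otherwise it would lie in $S(F)$, which is impossible because its coordinates on $C$ have an odd sum.

On the other hand, $\alpha+\rho(e)\in S$ for every edge $e\notin F$. There are two cases, up to symmetry.
\begin{itemize}
\item If $e=vw$ with $v\in C$ and $w\in W$, choose a neighbor $v'\in C'$ of $w$. Use $wv'$, a perfect matching of $C'-v'$, and the alternate edges of $C$ that cover $v$ twice.
\item If $e=ww'$ lies in $W$, choose neighbors $v\in C$ of $w$ and $v'\in C'$ of $w'$. Use $wv$, $w'v'$ and perfect matchings of $C-v$ and $C'-v'$.
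\end{itemize}
Thus $\overline R/R\cong K[F]$ as $R$-modules. The ring $K[F]$ is a polynomial ring over the normal ring $K[B]$, so it is Cohen--Macaulay, and it has dimension $d-c$. The claim follows from \eqref{shift}.
\end{proof}

Here and later we use the fact that adding a pendant or isolated edge to a graph only adjoins a variable to its edge ring.

\begin{Example}\label{sharp}
Let $C,C'$ be disjoint triangles, choose $v\in C$ and $v'\in C'$, and let $k\ge2$. In both graphs below we put $a_t=1$, $a_s=-1$ and give all other vertices weight $0$. These weights are separating by \eqref{typeII}.

(1) \emph{$K[G]$ is Cohen--Macaulay and $K[G_+]$ is not.} Add vertices $t,l_1,\dots,l_k$, each adjacent to $v$ and $v'$, and a vertex $s$ adjacent to $t,l_1,\dots,l_k$. (The graph $G-s$ is one of those in \cite{HHKO}.) The only odd cycles are $C$ and $C'$. Lemma~\ref{depth} applies to $G$ with $c=1$ and to $G_+$ with $c=k+1$. Hence $K[G]$ is Cohen--Macaulay of dimension $k+8$, while $\depth K[G_+]=8$.

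(2) \emph{$K[G_+]$ and $K[G_-]$ are Cohen--Macaulay and $K[G]$ is not.} Add a complete bipartite graph with classes $\{j_1,\dots,j_k\}$ and $\{l_1,\dots,l_k\}$, and join all its vertices to $v$ and $v'$. For each $i$ add a vertex $y_i$ adjacent to $j_i$ and $l_i$. Finally add an edge $ts$, and join $t$ to every $j_i$ and $s$ to every $l_i$.

If we delete either of the two classes, the only odd cycles left are $C$ and $C'$. So every other odd cycle meets both classes, and $C,C'$ is the only exceptional pair. Lemma~\ref{depth} applies to $G-s$ and $G-t$ with $c=1$, so both pieces are Cohen--Macaulay. It applies to $G-\{s,t\}$ with $c=k$, so $\depth K[G_0]=2k+8$. By Theorem~\ref{main}(b), $K[G]$ has depth $2k+9$, whereas its dimension is $3k+8$.
\end{Example}

\section{Koszul edge rings}

A graded module $M$ over a standard graded $K$-algebra $A$ has a \emph{$b$-linear resolution} if $\Tor_i^A(M,K)$ is concentrated in degree $i+b$ for all $i$. The algebra is \emph{Koszul} if $K$ has a $0$-linear resolution. The case $i=2$ of this condition says that $A$ is defined by quadrics, which is the property treated in \cite[Section 4]{HLZ}.

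\begin{Proposition}[{\cite[Proposition 1.4]{OHH}}]\label{retract}
Let $B\subset A$ be a retract of standard graded $K$-algebras. If $A$ is Koszul, then $B$, viewed as an $A$-module through the retraction, has a $0$-linear resolution.
\end{Proposition}

By Lemma~\ref{degeneration}, $T$ is the fiber product of $R_+$ and $R_-$ over their common retract $R_0$. Fiber products over $K$ are known to preserve the Koszul property \cite{BF}. We need the analogous fact over $R_0$.

\begin{Theorem}\label{koszul}
Let $\Pc_G=\Pc_{G_+}\cup\Pc_{G_-}$ be a decomposition. If $K[G_+]$ and $K[G_-]$ are Koszul, then $K[G]$ is Koszul.
\end{Theorem}

\begin{proof}
It suffices to show that $T$ is Koszul. Let $M_\pm$ be the kernel of $R_\pm\to R_0$. By Proposition~\ref{retract}, $M_\pm$ has a $1$-linear resolution over $R_\pm$. By Lemma~\ref{degeneration}, the kernel of $T\to R_\mp$ is $M_\pm$, and $T$ acts on it through $R_\pm$. For every graded $R_\pm$-module $M$ there is the change of rings spectral sequence
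\begin{equation}\label{spectral}
\Tor_p^{R_\pm}(M,K)\otimes_K\Tor_q^T(R_\pm,K)\ \Longrightarrow\ \Tor^T_{p+q}(M,K).
\end{equation}

We claim that $\Tor_q^T(R_\pm,K)$ is concentrated in degree $q$, for both signs. This is clear for $q=0$. Suppose that it holds for $q\le i$. Then \eqref{spectral} with $M=M_\pm$ shows that
\[
\Tor^T_{i+1}(R_\mp,K)\cong\Tor_i^T(M_\pm,K)
\]
is concentrated in degree $i+1$, which proves the claim. Since $R_+$ is Koszul, \eqref{spectral} with $M=K$ now shows that $T$ is Koszul.
\end{proof}

\begin{Example}\label{hexagon}
As with quadratic generation in \cite{HLZ}, the converse fails. Let $G$ be the hexagon $(1,\dots,6)$ with the chord $14$. Then $I_G$ has the Gr\"obner basis
\[
\underline{x_{12}x_{34}}-x_{14}x_{23},\qquad \underline{x_{45}x_{16}}-x_{14}x_{56},
\]
so $K[G]$ is Koszul. Give $1$ and $4$ weight $-1$ and the other vertices weight $1$. These weights are separating, and $G_+$ is the hexagon, whose toric ideal is generated by a cubic.
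\end{Example}

\section{Squarefree and quadratic Gr\"obner bases}

We first record when Gr\"obner bases can be glued.

\begin{Proposition}\label{glue}
Suppose that one monomial order $<$ on $K[\xb]$ gives squarefree (respectively, quadratic) initial ideals for both $I_{G_+}$ and $I_{G_-}$. Then $I_G$ has a squarefree (respectively, quadratic) initial ideal.
\end{Proposition}

\begin{proof}
Refine $\omega$ by $<$. By Lemma~\ref{degeneration}, the resulting initial ideal of $I_G$ contains $\ini_<(I_{G_+})$, $\ini_<(I_{G_-})$ and all $x_ex_f$ with $e$ positive and $f$ negative. These leave at most one standard monomial in each multidegree, so they generate it.
\end{proof}

The ideal $I_G$ has a squarefree initial ideal if and only if $\Pc_G$ has a regular unimodular triangulation \cite[Corollary 8.9]{Stu}. Ohsugi gave a criterion for this, which we state in terms of potentials.

Let $w$ be a real function on the edges. On an odd cycle there is a unique function $p$ of the vertices such that $p(u)+p(v)=w(uv)$ for all edges $uv$ of the cycle. Each value $2p(u)$ is a signed sum of the weights of these edges. Given two disjoint odd cycles $C,C'$, possibly with chords, define $p$ in this way on each of them. An edge $uv$ of $G$ with both ends in $C\cup C'$ is \emph{violated} if $w(uv)<p(u)+p(v)$.

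\begin{Proposition}[{\cite[Theorem 3.5]{Ohs}; see also \cite[Proposition 1.4]{Ham}}]\label{criterion}
The ideal $I_G$ has a squarefree initial ideal if and only if, for some $w$, every pair of disjoint odd cycles has a violated edge.
\end{Proposition}

The obstruction in the next proof is modeled on the example of Ohsugi and Hibi \cite{OHregular}, a pentagon with a triangle on each side. That graph has no $4$-cycle, so it is indecomposable.

\begin{Theorem}\label{nosquarefree}
There is a graph $G$ on $24$ vertices with a decomposition of type I such that $I_{G_+}$ and $I_{G_-}$ have squarefree initial ideals and $I_G$ has none.
\end{Theorem}

\begin{proof}
Take vertices $v_i,y_i,z_i,z_i'$ for $i\in\ZZ/6\ZZ$, and the six pentagons
\[
C_i=(v_i,y_i,z_i,z_i',v_{i+1}).
\]
The edges $v_iv_{i+1}$ form a hexagon. We call the edge $z_iz_i'$ a \emph{tip}, and the paths $v_iy_iz_i$ and $v_{i+1}z_i'$ \emph{spokes}. Whenever $i-j$ is odd, add the four \emph{cross edges} between $\{z_i,z_i'\}$ and $\{z_j,z_j'\}$. This defines $G$.

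Give $v_i,z_i,z_i'$ the weight $(-1)^i$, and give $y_i$ the opposite weight. The nonzero edges are the tips, and the cross edges make the weights separating. The rotation $i\mapsto i+1$ shows that $G_+\cong G_-$.

\emph{The graph $G$.} Suppose that $w$ is as in Proposition~\ref{criterion}, and let $p_i$ be the potential on $C_i$. The cycles $C_{i-1}$ and $C_{i+1}$ are disjoint and chordless, and the only edge between them is $v_iv_{i+1}$. Hence
\[
w(v_iv_{i+1})<p_{i-1}(v_i)+p_{i+1}(v_{i+1})\qquad\text{for all }i.
\]
But $p_i(v_i)+p_i(v_{i+1})=w(v_iv_{i+1})$, so the two sides have the same sum over $i$. This is a contradiction.

\emph{The graph $G_+$.} Here only the three tips of even index remain. For even $i$ put
\[
w(y_iz_i)=10,\qquad w(z_i'v_{i+1})=-10,\qquad w(v_{i+1}v_{i+2})=-1,
\]
and put $w=0$ on all other edges. Let $C,C'$ be disjoint odd cycles of $G_+$. Each contains an odd number of tips, and hence exactly one.

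Call $h(u)=a_up(u)$ the \emph{height} of $u$. A zero edge $uv$ of $C$ or $C'$ with $a_u=1$ satisfies $h(u)-h(v)=w(uv)$. So the two ends of a cross edge on one of the cycles have the same height. Moreover:
\begin{equation}\label{level}
\text{if no edge is violated, all cross edges of $C$ and $C'$ have the same height.}
\end{equation}
Indeed, let $uv$ and $u'v'$ be two such edges with $a_u=a_{u'}=1$. Then $uv'$ and $u'v$ are cross edges of $G_+$, so $h(u)\le h(v')=h(u')\le h(v)=h(u)$.

We claim that there is a violated edge whenever $C'$ contains no cross edge. By rotation we may assume that the tip of $C'$ is $z_0z_0'$. Then $C'$ consists of this tip, its two spokes, and one of the two paths from $v_0$ to $v_1$ in the hexagon. There are three cases.

\begin{enumerate}
\item \emph{$C'$ uses the long path.} Then $p(z_0)=17/2$. The cycle $C$ avoids the hexagon, so it consists of a tip and cross edges, and $p=0$ on $C$. A cross edge from $z_0$ to $C$ is violated.

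\item \emph{$C'=C_0$, and $C$ has no cross edge.} Then $C$ is $C_2$ or $C_4$, and $p=0$ at the hexagon vertices of both cycles. So $v_1v_2$ or $v_5v_0$ is violated.

\item \emph{$C'=C_0$, and $C$ has a cross edge.} Suppose that no edge is violated. By \eqref{level}, the cross edges of $C$ have a common height $\lambda$. Since $z_0$ is adjacent to an end of each of them, $\lambda\ge h(z_0)=10$.

Let $z_iz_i'$ be the tip of $C$, and write $\{i,j\}=\{2,4\}$. Let $P$ be the maximal path of $C$ that contains this tip and no cross edge. From each end of the tip, $P$ either stops at once, or follows a spoke to the path $v_2v_3v_4v_5$, leaves that path by another spoke, and then stops. Both ends of $P$ have height $\lambda$, and $h(z_i)+h(z_i')=0$. So the changes of height along $P$, taken away from the tip, add up to $2\lambda\ge20$.

The hexagon edges contribute at most $1$ to this sum. The spokes of $z_i'$ and $z_j$ each contribute $10$ if they are used. Those of $z_i$ and $z_j'$ each contribute $-10$ if they are used, and those of odd index contribute $0$. Hence
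\[
P=z_i\,z_i'\,v_{i+1}\cdots v_j\,y_j\,z_j .
\]
If $(i,j)=(2,4)$, then $2\lambda=19$, a contradiction. If $(i,j)=(4,2)$, then $2\lambda=21$, so $p(v_2)=1/2$. Since $p(v_1)=0$, the edge $v_1v_2$ is violated, again a contradiction.
\end{enumerate}

This proves the claim. Now change the weights of the three tips to distinct numbers $\delta_0,\delta_2,\delta_4\in(0,1/2)$, small enough that all the violations found above persist. On a cycle with tip $z_iz_i'$ we then have $2h\equiv\pm\delta_i\pmod\ZZ$. So no vertex of $C$ has the same height as a vertex of $C'$. If both cycles contain a cross edge, \eqref{level} gives a violated edge. Thus Proposition~\ref{criterion} applies to $G_+$, and hence to $G_-$.
\end{proof}

For quadratic Gr\"obner bases we start from the complete graph $K_r$. De Loera, Sturmfels and Thomas \cite{DST} proved that the binomials
\begin{equation}\label{sort}
\underline{x_{ij}x_{kl}}-x_{ik}x_{jl},\qquad \underline{x_{il}x_{jk}}-x_{ik}x_{jl}\qquad(i<j<k<l)
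\end{equation}
form a Gr\"obner basis of $I_{K_r}$ with the underlined leading terms.

\begin{Lemma}\label{intervals}
Let $1\le n_0<\dots<n_s\le r$. Form a graph $\Gamma$ from $K_r$ by adding, for each $q=1,\dots,s$, a vertex $u$ whose neighborhood $N(u)$ is the interval $[n_{q-1},n_q]$. Then $I_\Gamma$ has a quadratic Gr\"obner basis.
\end{Lemma}

\begin{proof}
Take the binomials \eqref{sort} together with
\begin{equation}\label{slide}
\underline{x_{uj}x_{ik}}-x_{ui}x_{jk},
\end{equation}
where $u$ is an added vertex, $i<j$ lie in $N(u)$, and $k\in[r]\setminus\{i,j\}$. The underlined terms are the leading terms if $x_{ij}$ has weight $r-\sqrt{|i-j|}$ and $x_{uj}$ has weight $rj$. Call a monomial \emph{reduced} if no underlined term divides it. It suffices to show that reduced monomials of the same multidegree are equal.

For a reduced monomial $M$, let $\nu$ be the number of its factors that are edges of $K_r$, and let $d_M(i)$ be the number of these that contain $i$. We claim that
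\begin{equation}\label{cap}
\text{if $x_{uj}\mid M$, $i\in N(u)$, $i<j$ and $d_M(i)>0$, then $d_M(j)=\nu$.}
\end{equation}
By \eqref{slide}, every edge of $K_r$ in $M$ with an end in $[i,j-1]$ has $j$ as its other end. In particular $x_{ij}\mid M$. An edge of $K_r$ in $M$ that avoids $j$ would have no end in $[i,j]$, and together with $ij$ it would form a leading term of \eqref{sort}. This proves \eqref{cap}.

Suppose that $M\ne M'$ are reduced and have the same multidegree. They have the same $\nu$. Since \eqref{sort} is a Gr\"obner basis, some variable $x_{ui}$, with $u$ an added vertex, has different exponents in $M$ and $M'$. Choose one with $i$ minimal, and say that its exponent is larger in $M'$. The exponents of the edges at $u$ have the same sum in $M$ and $M'$. So for some $j>i$ the exponent of $x_{uj}$ is larger in $M$.

For the same reason, any added vertex whose edge to $i$ has different exponents in $M$ and $M'$ has a neighbor larger than $i$. Only $u$ is adjacent both to $i$ and to a larger vertex. Hence $d_M(i)>d_{M'}(i)\ge0$, and \eqref{cap} gives $d_M(j)=\nu\ge d_{M'}(j)$.

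Comparing degrees at $j$, we find an added vertex $u'\ne u$ such that $x_{u'j}$ has a larger exponent in $M'$. Then $j$ is the least element of $N(u')$, so $x_{u'j'}\mid M$ for some $j'>j$. By \eqref{cap}, $d_M(j')=\nu$. Now $d_M(i)+d_M(j)+d_M(j')>2\nu$, which is impossible.
\end{proof}

Let $\Lambda$ be the following graph on $12$ vertices. Start with the complete graph on $b_1,b_2,b_3,c_1,c_2,c_3,m$. Add a vertex $y$ adjacent to $b_1,b_2,b_3$ and a vertex $z$ adjacent to $c_1,c_2,c_3$. For $i=1,2,3$ add a vertex $t_i$ adjacent to $b_i$ and $c_i$. Finally add the edges $yz$ and $t_1t_2$.

\begin{Lemma}\label{conflict}
The ideal $I_\Lambda$ has no quadratic Gr\"obner basis.
\end{Lemma}

\begin{proof}
Fix a monomial order. Say that $y$ \emph{claims} the index $i$ if
\[
x_{yb_j}x_{mb_i}>x_{yb_i}x_{mb_j}\qquad\text{for some }j\ne i.
\]
Of any two indices $y$ claims at least one, so it claims at least two of the three. The same holds for $z$, with $c$ in place of $b$. Hence some index $i$ is claimed by both.

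Exchanging $y$ with $z$ and each $b_k$ with $c_k$ is an automorphism of $\Lambda$. So we may assume that $x_{t_ic_i}x_{mb_i}>x_{t_ib_i}x_{mc_i}$. Let $j$ witness that $y$ claims $i$. The monomials
\[
x_{yb_i}x_{mb_j}x_{t_ic_i}\qquad\text{and}\qquad x_{yb_j}x_{t_ib_i}x_{mc_i}
\]
have the same multidegree. Each of the divisors $x_{yb_i}x_{mb_j}$ and $x_{t_ib_i}x_{mc_i}$ is the smaller of the two monomials of its multidegree. Each of the other four quadratic divisors is the only monomial of its multidegree. So one of the two cubic monomials is a minimal generator of the initial ideal.
\end{proof}

\begin{Theorem}\label{noquadratic}
There is a graph $G$ on at most $12$ vertices with a decomposition such that $I_{G_+}$ and $I_{G_-}$ have quadratic Gr\"obner bases and $I_G$ has none.
\end{Theorem}

\begin{proof}
Put $\Lambda'=\Lambda-t_2$ and $\Lambda''=\Lambda'-z$. Number the vertices of the complete graph in the order $c_1,b_1,b_2,b_3,c_3,c_2,m$. The neighborhoods of $t_1$, $y$, $t_3$ in $\Lambda''$ are then $[1,2]$, $[2,4]$, $[4,5]$. By Lemma~\ref{intervals}, $I_{\Lambda''}$ has a quadratic Gr\"obner basis.

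By \eqref{typeII}, the weights $a_{t_1}=1$ and $a_{t_2}=-1$, with all others $0$, decompose $\Pc_\Lambda$. Each piece is a copy of $\Lambda'$ with a pendant edge. Likewise $a_y=1$ and $a_z=-1$ decompose $\Pc_{\Lambda'}$, and each piece is a copy of $\Lambda''$ with a pendant edge.

If $I_{\Lambda'}$ has a quadratic Gr\"obner basis, take $G=\Lambda$ and apply Lemma~\ref{conflict}. Otherwise take $G=\Lambda'$.
\end{proof}

By Theorem~\ref{noquadratic} and Example~\ref{hexagon}, quadratic Gr\"obner bases pass in neither direction between $G$ and its pieces. For squarefree initial ideals, one direction remains open.

\begin{Question}\label{open}
If $I_G$ has a squarefree initial ideal, must $I_{G_+}$ and $I_{G_-}$ have squarefree initial ideals?
\end{Question}

\end{document}
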